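# Critical behavior of Raman superradiance in thermal atomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean field equations of Raman superradiance are analyzed with every Doppler class retained. If recoil is represented by a decay rate of the Raman coherence, a gain that exceeds threshold by a fraction $\epsilon$ gives a peak intensity of order $\epsilon^2$ and a photon yield of order $\epsilon$. We prove that the laws for a Doppler broadened gas are instead $\epsilon^3$ and $\epsilon^2$, with a pulse shape that is independent of the velocity distribution. Later emission can change these laws by at most the cube of the logarithm of the observation time. An exact sum rule also bounds the yield for all times at any gain.

## I. Introduction

An inverted ensemble of $N$ atoms can radiate a burst whose intensity grows as $N^2$ [1,2]. In Raman superradiance, a detuned pump makes one ground state play the part of the upper level. Each emission transfers momentum to an atom, so in a thermal gas the Raman coherence dephases and the burst has a threshold [3,4].

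Wang and Yelin [3] gave a mean field theory of this process. They computed the free decay of the coherence and inserted the resulting rate into equations for a single coherence and a single population. Their peak intensity vanishes quadratically at threshold. Bassler, Lyne, and Cuerda [5] recently found the same critical exponent, 2, in a scaling theory of Dicke superradiance with local dephasing.

Doppler dephasing, however, is reversible, and each velocity class saturates separately. Uys and Meystre [6] simulated such selective Raman scattering in a trapped gas. Inhomogeneous broadening has also been treated by approximate and numerical methods [7], through an area theorem for radiation damping [8], and in experiments on spin ensembles, where a burst leaves a spectral hole [9]. The large-$N$ analyses of Ref. [10] concern the regime far above threshold, where the broadening drops out. To our knowledge, none of these works gives the critical law of the broadened gas or a nonlinear bound on its emission at long times.

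Here we obtain both. The critical exponent of the intensity is 3, even for the Lorentzian distribution used in Ref. [3]. The pulse obeys a cubic equation with memory, of the general type known for shear flows and kinetic plasma instabilities [11]. Such an equation describes only a bounded number of growth times, so it cannot exclude echoes or further bursts. Most of our work goes into controlling these in the full equations.

Section II states the model and the result, and Sec. III treats the linear instability. The sum rule is derived in Sec. IV, the pulse shape in Sec. V, and the long time bound in Sec. VI. Section VII discusses consequences and limitations.

## II. Model

As in Ref. [3], we consider one end-fire mode with wave vector $\vec q$, a pump with wave vector $\vec k_0$, and noninteracting atoms in the mean field approximation. The mode couples $|3,\vec k\rangle$ only to $|2,\vec k+\vec k_0-\vec q\rangle$. Let $a$ and $b$ be the amplitudes of these two states and $\omega$ their Doppler shift, which has probability density $p(\omega)$. The common recoil shift is removed by a rotating frame.

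The field decay rate $\kappa$ is much larger than all other rates. Eliminating the field gives

$$
\partial_t a=-\bar u\,b,\qquad \partial_t b=i\omega b+u\,a,\qquad u(t)=G\int p\,\rho\,d\omega . \tag{1}
$$

Here $\rho=\bar ab$ is the Raman coherence and $G=Ng_2^2/\kappa$ is the collective gain, with $g_2$ the Raman coupling. In terms of the transferred population $n=|b|^2=1-|a|^2$,

$$
\partial_t\rho=i\omega\rho+u(1-2n),\qquad \partial_t n=2\,\mathrm{Re}(\bar u\rho). \tag{2}
$$

The photon yield per atom and the intensity are

$$
Y=\int pn\,d\omega,\qquad I=N\dot Y=2N|u|^2/G .
$$

Let $K(t)=\int pe^{i\omega t}d\omega$. We assume that

- $p$ is even and nonincreasing for $\omega\ge0$, with $p''(0)<0$;
- $\int_0^\infty(1+t^2)|K|\,dt<\infty$.

This covers Lorentzian and Maxwellian distributions, uniform Fermi gases at positive temperature, and uniform Bose gases above condensation. It implies that $p(0)-p(\omega)$ is bounded above and below by positive multiples of $\min(\omega^2,1)$. Define

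$$
G_c=\frac1{\pi p(0)},\qquad \epsilon=\frac G{G_c}-1,\qquad \tau_*=G_c\int_0^\infty tK\,dt=G_c\int\frac{p(0)-p(\omega)}{\omega^2}d\omega>0 .
$$

The approximation of Ref. [3] replaces Eq. (2) by a single pair $(\rho,n)$ with $i\omega\to-\Gamma$, where $\Gamma=G_c$ is the Lorentzian half width. For a vanishing seed this integrates to $\dot n=2n(G-\Gamma-Gn)$, so

$$
Y(\infty)=\frac{\epsilon}{1+\epsilon},\qquad I_{\max}=\frac{N\Gamma\epsilon^2}{2(1+\epsilon)} . \tag{3}
$$

We will compare this with the *burst*, the limit of the solutions of Eq. (1) as the seed tends to zero and the delay is subtracted. It is constructed in Sec. III and grows initially at a rate $\lambda\sim\epsilon/\tau_*$. Time is measured in units of the inverse Doppler width. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $p$.

**Theorem.** *(a) As $\epsilon\to0^+$, uniformly on every half line $s=\lambda t\le s_1$, the burst satisfies*

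$$
I=\frac{N\epsilon^3}{G_c\tau_*^2}\left[\Phi(s)^2+o(1)\right],\qquad 
Y=\frac{\epsilon^2}{G_c\tau_*}\left[\int_{-\infty}^s\Phi^2\,ds'+o(1)\right]. \tag{4}
$$

*The function $\Phi$ does not depend on $p$. It is the unique solution with $\Phi=e^s+O(e^{3s})$ at $-\infty$ of*

$$
\Phi'=\Phi-\mathcal N[\Phi],\qquad 
\mathcal N[\Phi](s)=\int_0^\infty\!\!\int_0^\infty\Phi(s-x)\Phi(s-y)\Phi(s-x-y)\,dx\,dy . \tag{5}
$$

*(b) For all sufficiently small $\epsilon>0$ and all $t\ge0$,*

$$
c\,\epsilon^2\le Y(t)\le C\min\left\{\epsilon^2\ln^3(2+\epsilon t),\ \epsilon^{3/2}\right\},\qquad 
cN\epsilon^3\le\sup_{t'\le t}I(t')\le CN\epsilon\,Y(t). \tag{6}
$$

The exponents are therefore exactly 3 and 2 for any observation time with $\ln t=\epsilon^{-o(1)}$. Even over infinite time, both quantities are asymptotically smaller than in Eq. (3).

## III. Linear stability analysis

Write $\alpha(\omega)=\pi Gp(\omega)$, with maximum $\alpha_0=1+\epsilon$. Start at time $t_s$ from $(a,b)=(\cos\theta,\sin\theta)$, so that the initial coherence is $\rho_0=\sin\theta\cos\theta$. Integrating Eq. (2) gives

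$$
u=G\rho_0K(t-t_s)+GK*u-R,\qquad 
R(t)=\frac2\pi\int^t dt'\,u(t')\int\alpha\,n(\omega,t')\,e^{i\omega(t-t')}d\omega . \tag{7}
$$

Here $*$ is causal convolution in time. Denoting Laplace transforms by a tilde, the characteristic function is $D(S)=1-G\tilde K(S)$.

For $S=\eta+i\nu$ with $\eta\ge0$ and $\nu>0$,

$$
\mathrm{Im}\,D=G\int_0^\infty\frac{x\,[p(\nu-x)-p(\nu+x)]}{\eta^2+x^2}\,dx>0 ,
$$

and the sign is reversed for $\nu<0$. On the real axis, $\tilde K(\eta)=\int p(\eta x)(1+x^2)^{-1}dx$ falls from $1/G_c$ to zero with negative derivative. For $G\ge G_c$, therefore, $D$ has exactly one zero $\lambda$ in $\mathrm{Re}\,S\ge0$. It is real and simple, and $\lambda\sim\epsilon/\tau_*$ as $\epsilon\to0$.

We need the response function uniformly near threshold. With $K_\lambda(t)=\int_0^\infty e^{-\lambda x}K(t+x)dx$ one has $D=G(S-\lambda)\tilde K_\lambda$, and hence

$$
D(S)=\frac{S-\lambda}{S+1}\,[1+\tilde h(S)],\qquad h=G\,[(1+\lambda)K_\lambda-K].
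$$

The kernel $h$ is bounded and integrable, and it is continuous in $L^1$ as a function of $G\ge G_c$. The factor $1+\tilde h$ has no zero in $\mathrm{Re}\,S\ge0$. By the Paley–Wiener theorem [12], its reciprocal is $1+\tilde\chi$ with $\chi\in L^1$, and $\chi$ depends continuously on $h$. It is also bounded, because $\chi=-h-h*\chi$. Thus $1/D=1+\tilde r$, where

$$
r(t)=\chi(t)+e^{\lambda t}\beta(t),\qquad \beta(t)=(1+\lambda)\left[1+\int_0^te^{-\lambda x}\chi(x)\,dx\right]. \tag{8}
$$

The function $\beta$ is bounded uniformly for small $\epsilon$, and $\beta(\infty)=1/D'(\lambda)$. For each $x>0$, $\beta(x/\lambda)\to1/\tau_*$ as $\epsilon\to0$.

Now fix $G>G_c$; in the rest of this section constants may depend on $G$. The burst is defined by

$$
u=u_*e^{\lambda t}-R-r*R,\qquad u_*^2=\tau_*\lambda^3/2, \tag{9}
$$

with $R$ computed from $(a,b)=(1,0)$ at $t=-\infty$. The choice of $u_*$ only fixes the origin of time.

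Let $|u|_t=\int_{-\infty}^t|u|\,dt'$. Unitarity gives $|b|\le|u|_t$ and $|b_1-b_2|\le|u_1-u_2|_t$ for two fields, so

$$
|R[u_1]-R[u_2]|\le C\,(|u_1|_t+|u_2|_t)^2\,|u_1-u_2|_t .
$$

Take $B$ large and then $t_1$ sufficiently negative. The right side of Eq. (9) maps the set $\{|u|\le Be^{\lambda t},\ t\le t_1\}$ into itself and is a contraction in the norm $\sup e^{-\lambda t/2}|u|$. Its fixed point is real, since $p$ is even, and solves Eq. (1). It extends to all times because Eq. (1) is locally Lipschitz in $L^\infty(d\omega)$, after removal of the free precession, and conserves $|a|^2+|b|^2$.

The seeded solution, extended by $u=0$ before $t_s$, obeys Eq. (9) with the source $\rho_0r(t-t_s)$ and a change of $O(\theta e^{2\lambda t})$ in $R$. Choose

$$
t_s=-\lambda^{-1}\ln[u_*D'(\lambda)/\rho_0].
$$

By Eq. (8), this source is $O(e^{\lambda t})$ and tends to $u_*e^{\lambda t}$ in the above norm as $\theta\to0$. The seeded solutions therefore converge to the burst for $t\le t_1$, and on any later bounded interval by continuous dependence. A seed $\rho_0\propto N^{-1/2}$ gives the delay $\ln N/(2\lambda)+O(1)$.

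## IV. Sum rule

The first two equations in (1) form the Zakharov–Shabat scattering problem, so we continue $\omega$ to $\zeta=\omega+i\eta$. Set

$$
f=a-1,\qquad U=-\ln|a|^2,\qquad E(t)=2\pi\int_{-\infty}^t|u|^2dt',\qquad \psi(x)=x-1+e^{-x}.
$$

The function $\psi$ is convex and increasing on $x\ge0$ and is comparable to $\min(x,x^2)$. It obeys $\psi(\xi x)\le\xi^2\psi(x)$ for $\xi\ge1$.

Norms refer to real $\omega$, with $\|\cdot\|=\|\cdot\|_2$. We write $P_\eta g$ for the average of $g$ with the Poisson kernel $\eta/[\pi(\omega^2+\eta^2)]$, and use standard properties of the Hardy space $H^2$ of the upper half plane [13]. The following lemma is a form of the known trace formula [14].

**Lemma 1.** *Let $u$ be bounded, piecewise continuous, and integrable, and let $(a,b)=(1,0)$ at $-\infty$. Then $f,b\in H^2$, and for every $\eta\ge0$,*

$$
\|f\|^2+\int n\,d\omega=E,\qquad \int U(\omega+i\eta)\,d\omega\le E,\qquad \int\psi\big(U(\omega+i\eta)\big)d\omega\le\|f\|^2 . \tag{10}
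$$

*Proof.* We have

$$
\partial_t(|a|^2+|b|^2)=-2\eta|b|^2 . \tag{11}
$$

The propagator is thus a contraction, and $a,b$ are bounded and analytic for $\eta>0$. The integral equations

$$
b(i\eta,t)=\int_0^\infty e^{-\eta x}(ua)(t-x)\,dx,\qquad f=-\int^t\bar ub\,dt'
$$

give $\eta f(i\eta)\to-E/2\pi$ as $\eta\to\infty$, by dominated convergence.

On the real axis,

$$
-2\,\mathrm{Re}f=n+|f|^2. \tag{12}
$$

Insert this in Poisson's formula for $\mathrm{Re}f(i\eta)$, multiply by $\eta$, and let $\eta\to\infty$. This proves the first relation in (10), and hence $f,b\in H^2$.

Since $\ln|a|$ is subharmonic and bounded above, $U(i\eta')\ge[P_{\eta'-\eta}U(\cdot+i\eta)](0)$ for $\eta'>\eta$. The same limit, with Fatou's lemma, proves the second relation.

Finally, subharmonicity of $|a|^2$ gives $1-|a(\omega+i\eta)|^2\ge P_\eta n$. As $\psi(U)=U-(1-|a|^2)$, we get $\int\psi(U)\le E-\int n=\|f\|^2$. ∎

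For the burst, the photon balance gives a second expression for the same quantity, $E=\pi GY=\int\alpha n\,d\omega$. Equating the two yields the sum rule

$$
\|f\|^2+\int(\alpha_0-\alpha)\,n\,d\omega=\epsilon\int n\,d\omega . \tag{13}
$$

Both terms on the left are nonnegative, and $n\le2|f|$. Therefore

$$
\|f\|^2\le\epsilon E,\qquad \|n\|^2\le4\epsilon E,\qquad \int|1-\alpha|\,n\le2\epsilon E,\qquad \int\min(\omega^2,1)\,n\le C\epsilon E . \tag{14}
$$

Three consequences follow.

*Yield at any gain.* The second relation in (10), at $\eta=0$, reads $\int[\alpha n+\ln(1-n)]\ge0$. For any $\xi>1$ it follows that $(\xi-1)E\le\int[\xi\alpha n+\ln(1-n)]$. Maximizing the integrand over $n$ gives, for all times,

$$
Y\le\frac1{\pi G(\xi-1)}\int_{\xi\alpha>1}\left[\xi\alpha-1-\ln(\xi\alpha)\right]d\omega . \tag{15}
$$

Near threshold take $\xi=1+\epsilon$. The integrand is $O(\epsilon^2)$ on an interval of length $O(\sqrt\epsilon)$, so $Y\le C\epsilon^{3/2}$.

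*Intensity.* Let $\phi=i\alpha_0/(\omega+i)$. Both $\phi$ and $b$ lie in $H^2$, so $\int\phi b=0$ and

$$
\pi u=\int(\alpha-\phi)\,b\,d\omega+\int\alpha\bar fb\,d\omega .
$$

Because $\phi(0)=\alpha_0$, the integral $\int|\alpha-\phi|^2/(\alpha_0-\alpha)$ is finite and bounded for $\epsilon\le1$. By the Cauchy–Schwarz inequality and Eq. (13), the first term is at most $C\sqrt{\epsilon E}$. The second is at most $\alpha_0\sqrt{\epsilon}\,E$, and $E\le\pi G$. Hence

$$
|u(t)|^2\le C\epsilon E(t), \tag{16}
$$

which gives the last inequality in (6).

*Stability below threshold.* Let $G<G_c$, and add a bounded trigger pulse $u_{\rm in}$ to $u$ in Eq. (1). The photon balance becomes $\int\alpha n=E-2\pi\,\mathrm{Re}\int\bar u\,u_{\rm in}dt$, while Lemma 1 gives $\int\alpha n\le\alpha_0E$. Therefore

$$
\int^t|u|^2dt'\le(1-G/G_c)^{-2}\int^t|u_{\rm in}|^2dt' . \tag{17}
$$

No trigger, however strong, is amplified by more than the linear gain $D(0)^{-2}$ at line center.

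## V. Pulse shape near threshold

Write $u(t)=u_*\Phi_\epsilon(s)$ and $R(t)=\tau_*\lambda u_*\mathcal N_\epsilon(s)$, with $s=\lambda t$.

We first bound $\Phi_\epsilon$ uniformly in $\epsilon$. Equation (7) gives $|R|\le(2/\pi)E\,|u|_t$. If $|\Phi_\epsilon|\le Be^s$ up to some time, then $|\mathcal N_\epsilon|\le B^3e^{3s}$ up to that time. Equations (8) and (9) then read

$$
\Phi_\epsilon(s)=e^s-\tau_*\int_0^\infty e^x\beta(x/\lambda)\,\mathcal N_\epsilon(s-x)\,dx+O(\epsilon B^3e^{3s}). \tag{18}
$$

In particular $|\Phi_\epsilon-e^s|\le CB^3e^{3s}$. A continuity argument with $B=2$ gives $|\Phi_\epsilon|\le2e^s$ for $s\le s_0$, with $s_0$ independent of $\epsilon$. Beyond $s_0$, Eq. (16) gives $\dot E\le C\epsilon E$. Using Eq. (16) again, we obtain $|\Phi_\epsilon|\le Be^s$ on any half line $s\le s_1$, with $B$ depending on $s_1$ but not on $\epsilon$. On this half line,

$$
|u|_t=O(\epsilon^{1/2}e^s),\qquad E=O(\epsilon^2e^{2s}). \tag{19}
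$$

Next we identify the nonlinearity. The linear approximation to $b$ is $w=\int_0^\infty e^{i\omega x}u(t-x)dx$, with $\|w\|^2=E$. The difference is $b-w=\int^te^{i\omega(t-t')}uf\,dt'$, so $\|b-w\|\le|u|_t\sqrt{\epsilon E}$. Together with Eqs. (14) and (19), this gives

$$
\big\|\alpha n-|w|^2\big\|_1=O(\epsilon)\,E .
$$

With $|w|^2$ in place of $\alpha n$, Plancherel's theorem turns $R$ into

$$
4\int_0^\infty\!dx\int_x^\infty\!dy\;u(t-x)\,u(t-y)\,u(t-x-y)=\tau_*\lambda u_*\,\mathcal N[\Phi_\epsilon].
$$

Thus $\mathcal N_\epsilon=\mathcal N[\Phi_\epsilon]+O(\epsilon e^{3s})$. Dominated convergence in Eq. (18) now gives, uniformly for $s\le s_1$,

$$
\Phi_\epsilon(s)=e^s-\int_{-\infty}^se^{s-s'}\mathcal N[\Phi_\epsilon](s')\,ds'+o(1)\,e^{3s}. \tag{20}
$$

For two such functions let $\delta(s)=\sup_{s'\le s}e^{-s'}|\Phi_\epsilon-\Phi_{\epsilon'}|$. Their values of $\mathcal N$ differ by at most $CB^2e^{3s}\delta(s)$, so

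$$
\delta(s)\le o(1)+CB^2\int_{-\infty}^se^{2s'}\delta(s')\,ds'.
$$

By Gronwall's inequality, $\Phi_\epsilon$ converges in this norm to a solution of Eq. (5), and that solution is unique. This proves part (a).

The pulse can be evaluated from the series $\Phi=\sum_{l\ge0}(-1)^lc_l\,e^{(2l+1)s}$, where $c_0=1$ and

$$
8l\,c_l=\sum_{i+j+k=l-1}\frac{c_ic_jc_k}{(l-i)(l-j)} .
$$

The first terms are

$$
\Phi=e^s-\frac{e^{3s}}8+\frac{5e^{5s}}{512}-\frac{77e^{7s}}{110592}+\frac{899e^{9s}}{18874368}-\cdots. \tag{21}
$$

These coefficients satisfy $c_l\le\frac32 12^{-l}$. By induction on $l$, the sum in the recursion with all $c$'s omitted equals $\sum_{j\le l}j^{-2}$. For $l\ge5$ the bound therefore propagates:

$$
12^lc_l\le\frac{81}{16\,l}\sum_{j\le l}j^{-2}<\frac32 .
$$

The series thus converges for $e^{2s}<12$. Bounding its positive and negative tails separately gives

$$
\Phi(0)>0.88,\qquad 1.52<\Phi(\ln2)^2<1.57 .
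$$

Part (a), applied at $s=0$, now proves both lower bounds in (6).

## VI. Emission at long times

It remains to prove $E(T)\le C\epsilon^2\ln^3(2+\epsilon T)$. Since $E$ increases, we may assume $T\ge1/\epsilon$. From here on $E=E(T)\ge c\epsilon^2$.

The sum rule limits the depth of the spectral hole $n(\omega)$ to order $\epsilon$ on average, but allows a width of order $\sqrt\epsilon$. We will show that the width is of order $\epsilon$, up to logarithms. The obstacle is the quantity

$$
\Lambda(\omega,T)=\int_{-\infty}^T\mathrm{Im}(\bar f\,\partial_tf)\,dt,
$$

which is twice the signed area swept out by $f$ in the complex plane.

### A. Bound on the swept area

Let $\tau_j=2^{1-j}T$, and let $L\ge1$ be the least integer with $\tau_LE\le\epsilon$.

**Lemma 2.** $\int|\Lambda(\omega,T)|\,d\omega\le CL^3\epsilon E$.

The proof uses a dyadic subdivision of time, as in the Rademacher–Menshov inequality and the theory of rough paths [15]. Its first step is related to estimates of Bessonov and Denisov for canonical systems [16].

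*Proof.* Set $u=0$ after $T$, so that $a$ is constant from then on. For a time interval $J$, let $(a_J,b_J)$ be the first column of the propagator across $J$, and let $f_J=a_J-1$.

*Step 1: windows of one length.* Define

$$
W_\tau(\omega)=\frac1\tau\int|b_{[t,t+\tau]}(\omega)|^2dt .
$$

Take $\eta=1/\tau$ and $J=[t,t+\tau]$. Let $(\hat a,\hat b)$ be the solution at $\zeta=\omega+i\eta$, normalized to unit length. Equation (11) gives $2\eta\int|\hat b|^2dt\le U(\zeta,T)$.

The propagator is a contraction, so $|b_J||\hat a(t)|\le|\hat b(t+\tau)|+|\hat b(t)|$. Since $|\hat a|^2+|\hat b|^2=1$ and $|b_J|\le1$,

$$
|b_J(\zeta)|^2\le2|\hat b(t+\tau)|^2+3|\hat b(t)|^2 .
$$

The entire function $e^{-i\zeta\tau}b_J(\zeta)$ is bounded for $\mathrm{Im}\,\zeta\le\eta$, as follows from Eq. (11) after multiplying the solution by $e^{-i\zeta(t'-t)}$. Subharmonicity in that half plane gives $|b_J(\omega)|^2\le e^2P_\eta|b_J(\cdot+i\eta)|^2$. Integrating over $t$, we find

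$$
W_\tau\le\tfrac52e^2\,P_\eta U(\cdot+i\eta,T).
$$

Jensen's inequality and Eqs. (10) and (14) give the first of the two bounds

$$
\int\psi(W_\tau)\,d\omega\le C\epsilon E,\qquad \|W_\tau\|^2\le\tau E^2 . \tag{22}
$$

The second follows from $W_\tau\le\tau E$ and $\int W_\tau\le E$. These in turn follow from $|b_J|\le\int_J|u|$ and from Lemma 1 applied to each window.

*Step 2: all lengths.* Let $V_0(\omega)=\int_{-\infty}^0|u||b|\,dt$. By Eq. (19), $\|V_0\|^2\le C\epsilon^3\le C\epsilon E$. For $t\le0$ we have

$$
n\le2V_0,\qquad |f|^2,\ |\Lambda|\le2\min(V_0,V_0^2).
$$

Fix a real $\omega$. For $x\in[0,T]$, divide $J_0=[-x,2T-x]$ dyadically, so that the intervals of level $j\ge1$ have length $\tau_j$. Let $X_j$ be the sum of $|b_J|^2$ over level $j$. Its average over $x$ is at most $W_{\tau_j}$.

Choose weights $\gamma_j=1$ for $j\le L$ and $\gamma_j=2^{(j-L)/4}$ for $j>L$, so that $\sum_j1/\gamma_j\le L+6$. We can pick $x$, depending on $\omega$, such that

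$$
V:=V_0+\sum_j\gamma_jX_j\ \le\ V_*:=V_0+\sum_j\gamma_jW_{\tau_j}.
$$

Across an interval $J$, $|b|$ grows by at most $|b_J|$. Each dyadic point inside $J_0$ is reached from $-x$ using at most one interval of each level. By continuity, throughout $J_0$,

$$
n\le\Big(\sqrt{2V_0}+\sum_j\sqrt{X_j}\Big)^2\le(L+8)V .
$$

If $J$ has halves $J'$ and $J''$, multiplying the two unitary propagators gives

$$
|f_J|\le|f_{J'}|+|f_{J''}|+|b_{J'}||b_{J''}| .
$$

Iterate this inequality. The remainder at level $i$ is at most $\sum_J(\int_J|u|)^2\le\tau_iE$, which tends to zero. Hence the sum of $|f_J|$ over level $j$ is at most $\frac12\sum_{i>j}X_i\le V/(2\gamma_j)$.

The increment of $a$ across $J$ satisfies $|\Delta_Ja|\le|f_J|+|b_J|\sup\sqrt n$. Using also $|f_J|\le2$ and $n\le1$, and summing over all levels, we obtain

$$
\sum_J|\Delta_Ja|^2\le CL\min(V,V^2). \tag{23}
$$

Now let $\mathcal A_J=\int_J\mathrm{Im}[\overline{(a-a(t_J))}\,\partial_ta]\,dt$, where $t_J$ is the left end of $J$. Then

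$$
\mathcal A_J=\mathcal A_{J'}+\mathcal A_{J''}+\mathrm{Im}(\overline{\Delta_{J'}a}\,\Delta_{J''}a).
$$

On iteration the remainder is again at most $\tau_iE$, so $|\mathcal A_{J_0}|$ is bounded by the sum in Eq. (23). Moreover,

$$
\Lambda(T)=\Lambda(-x)+\mathrm{Im}[\bar f(-x)\,\Delta_{J_0}a]+\mathcal A_{J_0}.
$$

It follows that $|\Lambda(\omega,T)|\le CL\,\psi(V_*(\omega))$.

Finally, split $V_*$ into $L+2$ terms: $V_0$, the first $L$ windows, and the remaining tail. By Eq. (22), the tail has norm at most $C\sqrt{\tau_L}\,E\le C\sqrt{\epsilon E}$. Each of the $L+2$ terms therefore has $\int\psi\le C\epsilon E$. Convexity and the scaling property of $\psi$ give

$$
\psi\Big(\sum_{i=1}^{L+2}y_i\Big)\le(L+2)\sum_i\psi(y_i),
$$

so $\int\psi(V_*)\le CL^2\epsilon E$. This proves the lemma. ∎

### B. Width of the spectral hole

We now use the quantities that are conserved in the lossless Gaudin model [17]. They are not conserved here, but their rate of change is simple. With a prime denoting evaluation at $\omega'$, let

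$$
d(\omega,\omega')=|ab'-ba'|^2=n+n'-2nn'-2\,\mathrm{Re}(\rho\bar\rho').
$$

The field rotates both classes in the same way, so only the Doppler shifts change $d$:

$$
\partial_td=2(\omega-\omega')\,\mathrm{Im}(\rho\bar\rho').
$$

For $\mu\ge\epsilon$, define $\mathcal C[g]=\int g\,(\omega-i\mu)^{-1}d\omega$. Multiply the last equation by $\alpha\alpha'/[2(\omega-i\mu)(\omega'-i\mu)]$ and integrate over both frequencies. Since $\int\alpha\rho=\pi u$, the right side becomes $-2\pi\,\mathcal C[\alpha\,\mathrm{Im}(\bar u\rho)]$. Equation (1) gives $\mathrm{Im}(\bar u\rho)=-\partial_t(\mathrm{Im}f+\Lambda)$. Integrating in time up to $T$ yields the exact identity

$$
\mathcal C[\alpha]\,\mathcal C[\alpha n]-\mathcal C[\alpha n]^2-\mathcal C[\alpha\rho]\,\mathcal C[\alpha\bar\rho]=2\pi\,\mathcal C[\alpha(\mathrm{Im}f+\Lambda)] . \tag{24}
$$

To take its real part, write $(\omega-i\mu)^{-1}=m_1+im_2$, and let

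$$
Hg=\frac1\pi\,\mathrm{P}\!\!\int\frac{g(\omega')}{\omega-\omega'}\,d\omega'
$$

be the Hilbert transform. Since $\alpha$ is even, $\mathcal C[\alpha]=i\pi\alpha_\mu$ with $0<\alpha_\mu\le\alpha_0$. Partial fractions give $H[\alpha m_1]=m_1H\alpha-\alpha_\mu m_2$. Since $f\in H^2$, Eq. (12) gives $\mathrm{Im}f=-\frac12H[n+|f|^2]$. Using the antisymmetry of $H$, we obtain

$$
\int(n+|f|^2)\,m_1H\alpha=\alpha_\mu\int m_2\left[(1-\alpha)n+|f|^2\right]-\frac1\pi\mathrm{Re}\left\{\mathcal C[\alpha n]^2+\mathcal C[\alpha\rho]\,\mathcal C[\alpha\bar\rho]\right\}-2\int\alpha m_1\Lambda . \tag{25}
$$

We estimate the right side, using $|m_1|,|m_2|\le1/\mu$. By Eq. (14), the first term and $|\mathcal C[\alpha n]|^2$ are at most $C\epsilon E/\mu$. By Lemma 2, the last term is at most $CL^3\epsilon E/\mu$.

For the remaining product, $\mathcal C[\bar b]=0$ because $b\in H^2$, so

$$
\mathcal C[\alpha\bar\rho]=\mathcal C[(\alpha-1)\bar b]+\mathcal C[\alpha f\bar b].
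$$

We have $\int|1-\alpha|(\omega^2+\mu^2)^{-1}d\omega\le C$ for $\mu\ge\epsilon$, and $\|b\|_4^4\le4\epsilon E$. Hölder's inequality and Eq. (14) then give

$$
|\mathcal C[(\alpha-1)\bar b]|\le C(\epsilon E)^{1/2},\qquad 
|\mathcal C[\alpha f\bar b]|\le C\Big(\frac{\epsilon E}\mu\Big)^{3/4},
$$

$$
|\mathcal C[\alpha\rho]|\le C\min\left\{\Big(\frac E\mu\Big)^{1/2},\Big(\frac{\epsilon E}\mu\Big)^{1/4}\right\}.
$$

The product is thus at most $CE(\sqrt{\epsilon/\mu}+\epsilon/\mu)$.

On the left of Eq. (25),

$$
H\alpha=G\int_0^\infty\frac{p(\omega-x)-p(\omega+x)}x\,dx=G\int_0^\infty K(t)\sin\omega t\,dt .
$$

Hence $H\alpha/\omega$ is positive and continuous, with the value $\alpha_0\tau_*$ at zero. It follows that $m_1H\alpha\ge0$ everywhere and $m_1H\alpha\ge c$ for $\mu\le|\omega|\le1$. Equation (25) therefore bounds the integral of $n$ over this range.

By Eq. (14), the region $|\omega|>1$ contributes at most $C\epsilon E$, and the region $|\omega|<\mu$ at most $\sqrt{2\mu}\,\|n\|\le C\sqrt{\mu\epsilon E}$. Since $E\le\alpha_0\int n$, we arrive at

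$$
E\le C\sqrt{\mu\epsilon E}+CE\left(\epsilon+\sqrt{\frac\epsilon\mu}+\frac{L^3\epsilon}\mu\right).
$$

Choose $\mu=C_1L^3\epsilon$ with a large constant $C_1$. For small $\epsilon$ the second term is less than $E/2$, which leaves $E\le CL^3\epsilon^2$.

Put $z=E/\epsilon^2$. By its definition, $L\le2+\max\{0,\log_2(\epsilon Tz)\}$. The inequality $z\le CL^3$ then implies $z\le C\ln^3(2+\epsilon T)$. Since $E=\pi GY$, this completes the proof of the theorem. ∎

## VII. Discussion and Conclusion

For a Lorentzian distribution, $G_c=1/\tau_*=\Gamma$, and the threshold and growth rate agree with Ref. [3]. The intensity, however, is $N\Gamma\epsilon^3\Phi^2$ to leading order, which is smaller than Eq. (3) by a factor of order $\epsilon$.

The reason is that a homogeneous decay rate makes the whole gas share the saturation. With Doppler broadening, a pulse of duration $1/\lambda$ addresses only a fraction of order $\epsilon$ of the atoms. Transferring a fraction $\epsilon$ of those atoms already removes the excess gain. Reversible and irreversible dephasing can thus have identical linear response and different critical exponents.

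For a Maxwellian gas with one-dimensional rms velocity $v$, the Doppler width is $\Delta=|\vec k_0-\vec q\,|\,v$, and

$$
G_c=\sqrt{2/\pi}\,\Delta,\qquad I\simeq(\pi/2)^{3/2}N\Delta\,\epsilon^3\,\Phi(\lambda t)^2 .
$$

Under longitudinal pumping the two end-fire modes have different widths $\Delta$. When they are treated independently, as in Ref. [3], Eq. (17) strengthens the asymmetry found there: a mode below its own threshold has bounded energy gain for any trigger. Competition between two modes that are both above threshold is not covered here.

Our results are statements about Eq. (1). They retain the mean field and uniform field approximations, neglect irreversible decay of the coherence, and take the limit of a small seed before $\epsilon\to0$. We expect them to apply when collisional decay is slow compared with $\lambda$.

We have not determined whether the logarithm in Eq. (6) is necessary. A weak tail with a drifting frequency could widen the hole indefinitely. At strictly infinite time, the yield is therefore located only between the orders $\epsilon^2$ and $\epsilon^{3/2}$, and the peak intensity between $N\epsilon^3$ and $N\epsilon^{5/2}$.

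In summary, Raman superradiance in a thermal gas begins with the cube of the excess gain and has a universal pulse shape. The exponents 3 and 2 for intensity and yield persist far beyond any power law observation time, and the values 2 and 1 predicted by a coherence decay rate are excluded at all times.
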